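# A short proof that $K(1)$-local TR is truncating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew proved that $K(1)$-local TR is truncating on connective algebras over $\mathbb Z$, or over any connective $K(1)$-acyclic $E_\infty$-ring. He proved the same for arbitrary products of copies of TR. We prove the full theorem from two formal properties of TR: it is a localizing invariant, and it preserves geometric realizations of connective rings. No calculation of THH and no estimate for the Bott element is needed.

## 1. Introduction

Fix a prime $p$, and write TR for $p$-typical TR. A *ring* is an $E_1$-ring spectrum, and modules are right modules. A space is *acyclic* if it has the $K(1)$-homology of a point.

A *localizing invariant* is a functor $E$ from small idempotent-complete stable $\infty$-categories to spectra that sends exact sequences to cofibre sequences. It need not preserve filtered colimits. We write $E(R)=E(\mathrm{Perf}(R))$.

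**Theorem A** (Mathew [M, Theorems 1.1 and 3.1]). *Let $B$ be a connective $K(1)$-acyclic $E_\infty$-ring, for example $\mathbb Z$. For every connective $E_1$-$B$-algebra $R$ and every set $Q$, the map*
$$L_{K(1)}\prod_Q \mathrm{TR}(R)\longrightarrow L_{K(1)}\prod_Q \mathrm{TR}(\pi_0R)$$
*is an equivalence.*

It does not matter whether TR is $p$-completed here, since a product of mod $p$ equivalences is a mod $p$ equivalence.

### Previous work

Mathew's proof has two steps. The main one [M, 3.2–3.10] shows that $R$ may be replaced by $\tau_{\le k}R$ for some large $k$. It has four ingredients:

- bounds on the nilpotence exponent of the Bott element in $(ku/p\otimes \mathrm{THH}(B))^{hC_{p^n}}$;
- an equivariant calculation of THH of free algebras;
- a filtration of TR of graded cyclotomic spectra;
- a comparison of the growth of these exponents with the growth of connectivity.

The second step lowers $k$ to $0$, using square-zero extensions and the main theorem of Land–Tamme [LT1].

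The analogue for $K$-theory and TC is due to Bhatt–Clausen–Mathew [BCM] and Land–Mathew–Meier–Tamme [LMMT]. Keenan and McCandless [KM] proved a related vanishing theorem for TR at all heights, under a hypothesis that forces $p$ to be nilpotent in $\pi_0R$. They deduce it from [LMMT], the description of TR by curves on $K$-theory, and Córdova Fedeli's theorem on the $K$-theory of infinite products. I know of no published proof of Theorem A other than Mathew's.

### What is new

We replace the whole of Mathew's main step by a Kan extension argument, Proposition 3. It says nothing specific about TR, so we obtain a more general result.

**Theorem B.** *Let $E$ be a localizing invariant whose restriction to connective rings preserves geometric realizations. Then $E(R)\to E(\pi_0R)$ is a $K(1)$-equivalence for every connective $K(1)$-acyclic ring $R$.*

The idea is that a functor preserving geometric realizations is built by colimits from the functors $R\mapsto \Sigma^\infty_+(\Omega^\infty R)^J$, where $J$ is a set. If $R$ is a $\mathbb Z$-algebra, the $K(1)$-homology of these spaces depends only on $\tau_{\le2}R$, because $K(\pi,i)$ is acyclic for $i\ge3$.

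The two-step outline, and the use of acyclic infinite loop spaces in this subject, come from [LMMT]. For the second step we give a direct argument with a category constructed by Land–Tamme [LT2]. No result of [M], [LMMT], [KM], [LT1] or [LT2] is assumed.

Sections 2–4 prove Theorem A for $\mathbb Z$-algebras. The general case needs one more acyclicity statement, which Section 5 proves from Adams's self-map of a Moore space.

## 2. Standard facts

From now on, "realization" means geometric realization. We use three elementary facts.

**(F1)** The forgetful functor from rings to spectra preserves realizations and filtered colimits. So does $\Omega^\infty$ on connective spectra [HA, 3.2.3.1 and 1.4.3.9].

**(F2)** Arbitrary products commute with realizations of connective spectra. Indeed, the $m$-skeleton of a realization computes its homotopy groups in degrees $<m$. It is a finite colimit of spectra, so it commutes with products.

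**(F3)** A map of spaces with acyclic fibres is a $K(1)$-equivalence. Indeed, its source is the colimit of the fibres, indexed by its target.

About TR we quote only the following. It is the limit of a tower of localizing invariants $\mathrm{TR}^n$ ([BM, Theorem 7.1], [BGT, §10]). We have $\mathrm{TR}^1=\mathrm{THH}$, and there are natural cofibre sequences ([HM], [NS, §II.4])
$$\mathrm{THH}(R)_{hC_{p^n}}\to \mathrm{TR}^{n+1}(R)\to \mathrm{TR}^n(R).$$

**Lemma 1.** *The functor $\prod_Q\mathrm{TR}$ is a localizing invariant and preserves realizations of connective rings.*

*Proof.* A limit of localizing invariants is localizing. On connective rings, $\mathrm{THH}(R)=|R^{\otimes(\bullet+1)}|$ is connective, and it preserves realizations because $\Delta^{\mathrm{op}}$ is sifted. Both properties pass to homotopy orbits, and then by induction to each $\mathrm{TR}^n$. By (F2), $\prod_Q\prod_n\mathrm{TR}^n$ preserves realizations. Finally, $\prod_Q\mathrm{TR}$ is the fibre of a natural endomorphism of this functor. ∎

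An algebra over a $K(1)$-acyclic ring is $K(1)$-acyclic. Thus Theorem B implies Theorem A.

## 3. High homotopy groups do not matter

Let $F\colon\mathcal A\to\mathrm{Sp}$ be a functor and $\mathcal P\subset\mathcal A$ a small full subcategory. Let $F_{\mathcal P}\colon\mathcal A\to\mathrm{Sp}$ be the left Kan extension of $F|_{\mathcal P}$. The natural map $F_{\mathcal P}\to F$ is an equivalence on $\mathcal P$.

**Lemma 2.**

*(a) $F_{\mathcal P}$ preserves every colimit that is preserved by $\mathrm{Map}(P,-)$ for all $P\in\mathcal P$.*

*(b) If $g$ is a morphism of $\mathcal A$ and $\mathrm{Map}(P,g)$ is a $K(1)$-equivalence for all $P\in\mathcal P$, then $F_{\mathcal P}(g)$ is a $K(1)$-equivalence.*

*Proof.* The coend formula for a left Kan extension reads
$$F_{\mathcal P}(A)\simeq\int^{P\in\mathcal P}\Sigma^\infty_+\mathrm{Map}(P,A)\otimes F(P).$$
So $F_{\mathcal P}$ is a colimit of functors $\Sigma^\infty_+\mathrm{Map}(P,-)\otimes F(P')$ with $P,P'\in\mathcal P$. Both assertions hold for these functors, and both pass to colimits. ∎

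For a connective ring $B$ and an integer $k\ge0$, consider the condition
$$(\ast_k)\qquad \Omega^\infty M\text{ is acyclic for every }(k+1)\text{-connective }B\text{-module }M.$$

The ring $\mathbb Z$ satisfies $(\ast_2)$. Indeed, a $\mathbb Z$-module is a sum of Eilenberg–Mac Lane spectra. So $\Omega^\infty M$ is a filtered colimit of finite products of spaces $K(\pi,i)$ with $\pi$ finitely generated and $i\ge3$. These spaces are acyclic by Anderson–Hodgkin [AH].

Say that a ring is *under $B$* if it is connective and admits a ring map from $B$.

**Proposition 3.** *Suppose $B$ satisfies $(\ast_k)$. Let $F$ be any functor from connective rings to spectra that preserves realizations. Then $F(R)\to F(\tau_{\le k}R)$ is a $K(1)$-equivalence for every $R$ under $B$.*

*Proof.* For a space $X$, let $\mathbb S\{X\}$ be the free ring on $X$. Every connective ring is the realization of its bar resolution by rings of this form. Indeed, that resolution splits after applying $\Omega^\infty$, which is conservative on connective rings and preserves realizations. Since every space is the realization of a simplicial set, each $\mathbb S\{X\}$ is in turn a realization of rings $\mathbb S\{J\}$ with $J$ a set.

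Choose such resolutions for $R$ and for $\tau_{\le k}R$. Let $\mathcal P$ be the small full subcategory spanned by the rings $\mathbb S\{J\}$ that occur. The functors
$$A\longmapsto \mathrm{Map}(\mathbb S\{J\},A)=\Omega^\infty\prod_JA$$
preserve realizations, by (F1) and (F2). By Lemma 2(a), so does $F_{\mathcal P}$. Hence $F_{\mathcal P}\to F$ is an equivalence at $R$ and at $\tau_{\le k}R$.

By Lemma 2(b), it remains to show that for every set $J$ the map
$$\Omega^\infty\prod_JR\longrightarrow\Omega^\infty\prod_J\tau_{\le k}R$$
is a $K(1)$-equivalence. It is surjective on $\pi_0$, so each fibre is equivalent to $\Omega^\infty M$ with $M=\prod_J\tau_{>k}R$. This $M$ is a $(k+1)$-connective $B$-module. Now apply $(\ast_k)$ and (F3). ∎

Infinite sets $J$ are needed because TR does not preserve filtered colimits. They cause no difficulty, since a product of $B$-modules is a $B$-module. This observation takes the place of the uniform nilpotence estimates in [M].

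## 4. Lowering the truncation

The next lemma trades a map that kills $\pi_n$ for maps that are isomorphisms on $\pi_{\le n}$. The construction, including the appearance of $I\otimes_RI$, is a special case of one in [LT2]. We need only connectivity bounds, and we verify these directly.

Write $\hom$ for mapping spectra and $\langle T\rangle$ for the thick subcategory generated by an object $T$. In an idempotent-complete stable $\infty$-category, Morita theory gives $\langle T\rangle\simeq\mathrm{Perf}(\mathrm{End}(T))$ [HA, §7.1.2].

**Lemma 4.** *Let $R$ be a connective ring, let $n\ge1$, and put $A=\tau_{\le n-1}R$. There are maps of connective rings*
$$R\to R'\to A\to A',$$
*the first two composing to the truncation map, such that:*

1. *$R\to R'$ and $A\to A'$ are isomorphisms on $\pi_{\le n}$;*
2. *for every localizing invariant $E$, the maps $E(R')\to E(A)$ and $E(A)\to E(A')$ have equivalent cofibres.*

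*Proof.* Let $I=\tau_{\ge n}R$ be the fibre of $R\to A$. For an $R$-module $N$, put $\varphi N=N\otimes_RA$. Regard $A$-modules as $R$-modules by restriction. The unit $\eta_N\colon N\to\varphi N$ has fibre $N\otimes_RI$.

Let $\mathcal C$ be the $\infty$-category of triples $(X,Y,\alpha)$, where $X,Y\in\mathrm{Perf}(A)$ and $\alpha\colon X\to\varphi Y$ is $A$-linear. It is essentially small, stable and idempotent complete. Its mapping spectra are
$$\hom\big((X,Y,\alpha),(X',Y',\alpha')\big)=\hom_A(X,X')\times_{\hom_A(X,\varphi Y')}\hom_A(Y,Y').\tag{1}$$
Define an exact functor
$$\Phi\colon\mathrm{Perf}(R)\to\mathcal C,\qquad \Phi(N)=(\varphi N,\varphi N,\varphi(\eta_N)).$$
Put
$$T=\Phi(R),\qquad U=(0,A,0),\qquad R'=\mathrm{End}_{\mathcal C}(T),\qquad A'=\mathrm{End}_{\mathcal C/\langle T\rangle}(U).$$
By (1),
$$\mathrm{End}_{\mathcal C}(U)=A,\qquad \hom(U,T)=A,\qquad \hom(T,U)=\mathrm{fib}(\eta_A)=A\otimes_RI.$$

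The functor $\Phi$ induces $R\to R'$. The projection $q\colon(X,Y,\alpha)\mapsto X$ induces $R'\to A$. The quotient functor induces $A\to A'$. Since $q\Phi=\varphi$, the composite $R\to A$ is the truncation map.

*Proof of 1.* The functor $\Phi$ is obtained by applying $\varphi$ to the arrow $\eta_N$. So, in terms of (1), the map $R\to R'$ is the map
$$R\simeq R\times_AA\longrightarrow\varphi R\times_{\varphi A}A$$
induced by $\eta_R$, $\eta_A$ and $\mathrm{id}_A$. Its fibre is
$$\mathrm{fib}(R\otimes_RI\to A\otimes_RI)=I\otimes_RI,$$
which is $2n$-connective. As $2n>n$, the ring $R'$ is connective and $R\to R'$ is an isomorphism on $\pi_{\le n}$.

Mapping spectra in $\mathcal C/\langle T\rangle$ are computed by localizing $\mathrm{Ind}(\mathcal C)$ away from $T$ [NS, §I.3]. The localization of $U$ is the cofibre of the evaluation map $\hom(T,U)\otimes_{R'}T\to U$. Indeed, the source of this map lies in $\mathrm{Ind}\langle T\rangle$, and $\hom(T,-)$ kills the cofibre. Applying $\hom(U,-)$ gives a cofibre sequence
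$$\hom(T,U)\otimes_{R'}\hom(U,T)\longrightarrow A\longrightarrow A'.$$
The first term is $n$-connective, since $\hom(T,U)$ is $n$-connective and $R'$ and $\hom(U,T)$ are connective. So $A\to A'$ is an isomorphism on $\pi_{<n}$ and a surjection on $\pi_n$. Since $\pi_nA=0$, it is also an isomorphism on $\pi_n$.

*Proof of 2.* Every object of $\mathcal C$ lies in a cofibre sequence
$$(0,Y,0)\to(X,Y,\alpha)\to(X,0,0).$$
Hence $\mathcal C$ is generated by $U$ and $(A,0,0)$, or equally by $U$ and $T$. The idempotent completion of $\mathcal C/\langle T\rangle$ is therefore $\mathrm{Perf}(A')$.

The functor $q$ has kernel $\langle U\rangle\simeq\mathrm{Perf}(A)$ and a fully faithful right adjoint $X\mapsto(X,0,0)$. Hence $\mathcal C/\langle U\rangle\simeq\mathrm{Perf}(A)$.

The subcategories $\langle T\rangle$ and $\langle U\rangle$ thus give two cofibre sequences
$$E(R')\xrightarrow{\,i\,}E(\mathcal C)\longrightarrow E(A'),\qquad\quad E(A)\xrightarrow{\,j\,}E(\mathcal C)\longrightarrow E(A).$$
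The two maps in assertion 2 are $i$ followed by the quotient by $j$, and $j$ followed by the quotient by $i$. Each has the same cofibre as $(i,j)\colon E(R')\oplus E(A)\to E(\mathcal C)$. ∎

**Proposition 5.** *Let $E$ be as in Theorem B, and suppose $B$ satisfies $(\ast_k)$ for some $k$. Then $E(R)\to E(\pi_0R)$ is a $K(1)$-equivalence for every $R$ under $B$.*

*Proof.* We show by descending induction on $n$ that $L_{K(1)}E$ inverts $R\to\tau_{\le n}R$ for all $R$ under $B$. The case $n=k$ is Proposition 3.

Suppose the claim holds for some $n\ge1$. Then $L_{K(1)}E$ inverts every map between rings under $B$ that is an isomorphism on $\pi_{\le n}$. In the notation of Lemma 4, it inverts $R\to R'$ and $A\to A'$. By assertion 2 it also inverts $R'\to A$. So it inverts $R\to A=\tau_{\le n-1}R$. ∎

Since $\mathbb Z$ satisfies $(\ast_2)$, Lemma 1 and Proposition 5 prove Theorem A for $B=\mathbb Z$.

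## 5. General base rings

It remains to verify $(\ast_k)$ in general. Results of this kind are due to Bousfield [Bo]; see also [LMMT, §2]. We give a direct proof. The telescope in it is modelled on Bousfield's construction of the left adjoint to the Bousfield–Kuhn functor, described in [K].

The only input is Adams's theorem [A, §12]: for some $k,d\ge1$, the Moore space $V=S^k\cup_pe^{k+1}$ admits a $K(1)$-equivalence $v\colon S^d\wedge V\to V$. Fix such $k$, $d$ and $v$.

**Lemma 6.** *Every connective $K(1)$-acyclic ring $B$ satisfies $(\ast_k)$.*

*Proof.* Let $M=\Sigma^{k+1}N$, with $N$ a connective $B$-module. Write $h_*$ for reduced $K(1)$-homology. For a pointed space $X$, put
$$H(X)=h_*\big(\Omega^\infty(N\otimes\Sigma^\infty X)\big).$$
We first show that $H(V)=0$.

The functor $F(X)=\Sigma^\infty\Omega^\infty(N\otimes\Sigma^\infty X)$ preserves realizations and filtered colimits, by (F1). Pointed spaces are generated under these colimits by the subcategory $\mathcal P$ of finite pointed sets. For $J$ finite, $\mathrm{Map}_*(J_+,X)=X^J$ preserves these colimits, and it also preserves $K(1)$-equivalences. So Lemma 2 gives $F_{\mathcal P}\simeq F$ and the following.

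**(i)** $H$ inverts $K(1)$-equivalences and preserves filtered colimits.

We have $\mathrm{colim}_m\,h_m(\Omega^\infty\Sigma^mB)=K(1)_0(B)=0$. Hence the unit
$$\iota\colon S^m\to W:=\Omega^\infty\Sigma^mB$$
is zero on $h_*$ for all large $m$. Choose such an $m$ divisible by $d$, and replace $v$ by an iterate $S^m\wedge V\to V$. The map $N\otimes\Sigma^\infty\iota$ has the retraction
$$N\otimes\Sigma^\infty W\to N\otimes\Sigma^mB\to\Sigma^mN.$$
The Künneth formula and this retraction give the following.

**(ii)** For every pointed space $X$, the map $\iota\wedge X$ is zero on $h_*$ and injective on $H$.

Put $X_j=W^{\wedge j}\wedge V$. Applying $v$ to the last factor gives $K(1)$-equivalences $v_j\colon S^m\wedge X_j\to X_j$. Starting from $C_0=V$ and $w_0=\mathrm{id}$, define maps $w_j\colon X_j\to C_j$ by the pushouts
$$\begin{array}{ccc}
S^m\wedge X_j&\xrightarrow{\ \iota\wedge X_j\ }&X_{j+1}\\[2pt]
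{\scriptstyle w_jv_j}\big\downarrow&&\big\downarrow{\scriptstyle w_{j+1}}\\[2pt]
C_j&\longrightarrow&C_{j+1}.
\end{array}$$
By induction, the vertical maps are $K(1)$-equivalences. By (i) and (ii), each map $C_j\to C_{j+1}$ is therefore zero on $h_*$ and injective on $H$. So $C=\mathrm{colim}_jC_j$ is acyclic, and $H(V)$ injects into $H(C)$. But $H(C)=H(\ast)=0$ by (i). Thus $H(V)=0$.

The fibre of $p\colon M\to M$ is $N\otimes\Sigma^\infty V$, and we have just shown that its infinite loop space is acyclic. By (F3), multiplication by $p$ is a $K(1)$-equivalence of the connected space $\Omega^\infty M$. Passing to the colimit, so is $\Omega^\infty M\to\Omega^\infty(M[1/p])$.

The space $\Omega^\infty(M[1/p])$ is simply connected, and its homotopy groups are $\mathbb Z[1/p]$-modules. It therefore has the mod $p$ homology of a point, so it is acyclic. Hence $\Omega^\infty M$ is acyclic. ∎

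*Proof of Theorems B and A.* Let $R$ be a connective $K(1)$-acyclic ring. By Lemma 6, Proposition 5 applies with $B=R$. This proves Theorem B. Theorem A follows by Lemma 1. ∎
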